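\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}

\title[Optimal stability for photoacoustic tomography]{Lipschitz stability and the optimal H\"older exponent in quantitative photoacoustic tomography with two point sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnetier, Choulli and Triki proved that the internal energies produced by two point sources determine the diffusion and absorption coefficients in $C^{1,\alpha}\times C^{0,\alpha}$, with a H\"older exponent that depends on all the a priori data. We prove that in $\R^3$, for every medium and almost every placement of the sources, every exponent below $(1-\alpha)/4$ is admissible, and that the problem is Lipschitz stable with a loss of two derivatives. Critical points are allowed. The threshold $(1-\alpha)/4$ is optimal. For arbitrary placements, in any dimension $n\ge3$, we obtain an exponent that is explicit in a vanishing order $N$ and asymptotically sharp as $N\to\infty$. Arbitrarily large $N$ occur, so exceptional placements must be excluded from the first result.
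\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $\lambda,\kappa>1$. As in \cite{BCT}, let $\D=\D(\lambda,\kappa)$ be the set of pairs $(a,b)$ with
\[
\inf a\ge\lambda^{-1},\quad \|a\|_{C^{1,1}(\R^n)}\le\lambda,\qquad
\inf b\ge\kappa^{-1},\quad \|b\|_{C^{0,1}(\R^n)}\le\kappa .
\]
We call such a pair a \emph{medium}, and a \emph{strict} medium if all four inequalities are strict. Let $G$ be the fundamental solution of $L=-\dv(a\nabla\,\cdot)+b$. Let $\Omega\subset\R^n$ be a nonempty bounded open set, and let
\[
\Xi=\{\xi=(\xi_1,\xi_2)\in(\R^n\setminus\Ob)^2:\ \xi_1\ne\xi_2\}
\]
be the set of source placements. Put
\[
u_j=G(\cdot,\xi_j),\qquad v_j=bu_j,\qquad w=u_2/u_1=v_2/v_1 .
\]
The problem is to recover $(a,b)$ in $\Omega$ from $v_1,v_2$ in $\Omega$. Tildes refer to a second medium with the same sources. We set
\[
\eps=\|v_1-\tilde v_1\|_{C(\Ob)}+\|v_2-\tilde v_2\|_{C(\Ob)},\qquad
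\beta=\max_{\partial\Omega}\big(|a-\tilde a|+|b-\tilde b|\big).
\]

\subsection*{Known results}
The main theorem of Bonnetier, Choulli and Triki \cite{BCT} says that if $\Omega$ is a $C^{1,1}$ domain, $0<\alpha<1$ and $\beta=0$, then
\begin{equation}\label{H}
\|a-\tilde a\|_{C^{1,\alpha}(\Ob)}+\|b-\tilde b\|_{C^{0,\alpha}(\Ob)}\le C\eps^\gamma
\end{equation}
for some $\gamma\in(0,1)$ depending on all the a priori data. To my knowledge this is still the best result for point sources.

For boundary illuminations, Bal and Uhlmann \cite{BU} and Bal and Ren \cite{BR} proved stability estimates, including Lipschitz ones, under nondegeneracy conditions that exclude critical points. In three dimensions no fixed illuminations exclude critical points for all media \cite{ABD}. When critical points are allowed, H\"older estimates with non-explicit exponents are due to Alessandrini, Di Cristo, Francini and Vessella \cite{ADFV} and to Choulli \cite{Ch}; see \cite{TX} for partial data. Alberti, Cen and Zhou \cite{ACZ} obtain the exponent $1/2$, from $H^1$ data to the $L^2$ norm of $au_1^2$. They use sufficiently many random illuminations to exclude common critical points. Some of these works allow rougher coefficients than $\D$.

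\subsection*{New results}
We keep the setting of \cite{BCT}, with exactly two point sources. Fix $n<p<q\le\infty$ and consider the estimates
\begin{align}
\|a-\tilde a\|_{L^p(\Omega)}+\|b-\tilde b\|_{L^\infty(\Omega)}
&\le C\Big(\|v_1-\tilde v_1\|_{L^\infty(\Omega)}+\Big\|\frac{v_2}{v_1}-\frac{\tilde v_2}{\tilde v_1}\Big\|_{W^{2,q}(\Omega)}+\beta\Big),\label{Lip}\\
\|a-\tilde a\|_{L^\infty(\Omega)}+\|b-\tilde b\|_{L^\infty(\Omega)}
&\le C\big(\eps^{1/2}\log^3(e+1/\eps)+\beta\big).\label{Half}
\end{align}
We prove these without any regularity of $\partial\Omega$. Whenever we speak of \eqref{H}, we assume as in \cite{BCT} that $\Omega$ is a $C^{1,1}$ domain and $\beta=0$. Interpolation with the a priori bounds then gives
\begin{equation}\label{interp}
\|a-\tilde a\|_{C^{1,\alpha}(\Ob)}+\|b-\tilde b\|_{C^{0,\alpha}(\Ob)}
\le C\big(\|a-\tilde a\|_{L^\infty(\Omega)}+\|b-\tilde b\|_{L^\infty(\Omega)}\big)^{(1-\alpha)/2}.
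\end{equation}

\begin{theorem}[Every medium, almost every placement]\label{T1}
Let $n=3$. For every $(a,b)\in\D$ there is an open set of full Lebesgue measure in $\Xi$ such that, for each $\xi$ in this set, \eqref{Lip} and \eqref{Half} hold for all $(\tilde a,\tilde b)\in\D$. In particular \eqref{H} holds for every
\[
0<\gamma<\frac{1-\alpha}{4}.
\]
The constants are uniform in the following sense. Given a compact $\mathcal K\subset\Xi$ and $\delta>0$, there is $C=C(\Omega,\mathcal K,\lambda,\kappa,p,q,\delta)$ such that, for every $(a,b)\in\D$, \eqref{Lip} and \eqref{Half} hold with this $C$ for all $(\tilde a,\tilde b)\in\D$ and all $\xi\in\mathcal K$ outside a set $E(a,b)$ of measure less than $\delta$.
\end{theorem}

Let $\ord_xu$ be the supremum of the integers $k\ge0$ with $u(y)=O(|y-x|^k)$ as $y\to x$. Define
\[
N=N(a,b,\xi)=\sup_{x\in\Ob}\ord_x\big(w-w(x)\big).
\]

\begin{theorem}[Every placement, every dimension]\label{T2}
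Let $n\ge3$ and $\xi\in\Xi$.

\textup{(a)} If $N(a,b,\xi)\le2$, then \eqref{Lip} and \eqref{Half} hold for all $(\tilde a,\tilde b)\in\D$. The media with $N\le2$ form an open dense subset of $\D$ in the norm topology.

\textup{(b)} For every $(a,b)\in\D$ the number $N$ is finite, and for all $(\tilde a,\tilde b)\in\D$,
\begin{equation}\label{Gen}
\|a-\tilde a\|_{L^\infty(\Omega)}+\|b-\tilde b\|_{L^\infty(\Omega)}\le C\big(\eps^{2/(N+3n+3)}+\beta\big).
\end{equation}
Hence \eqref{H} holds with $\gamma=(1-\alpha)/(N+3n+3)$. The same constant and exponent work for all media in a neighbourhood of $(a,b)$. Moreover $N^*=\sup_\D N$ is finite, and with $N^*$ in place of $N$ one constant works on all of $\D$.
\end{theorem}

The last sentence contains the theorem of \cite{BCT}.

\begin{theorem}[Sharpness]\label{T3}
Let $n\ge3$ and $\xi\in\Xi$.

\textup{(a)} For every fixed strict medium $(a,b)$, \eqref{H} fails for every $\gamma>(1-\alpha)/4$, and the power $1/2$ in \eqref{Half} cannot be increased.

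\textup{(b)} Suppose $(a,b)$ is strict and $\ord_{x_0}(w-w(x_0))\ge k\ge1$ at some $x_0\in\Omega$. If $\gamma>(1-\alpha)/(k+2)$, then \eqref{H} does not hold uniformly for pairs of media in any neighbourhood of $(a,b)$.

\textup{(c)} For every $x_0\in\Omega$ and $k\ge1$ there is a Lipschitz function $b\ge1$, equal to $1$ outside a compact set, such that $\ord_{x_0}(w-w(x_0))\ge k$ for the coefficients $(1,b)$.
\end{theorem}

Thus, if $(a,b)$ is strict and $N$ is attained in $\Omega$, the supremum $\gamma_{\rm opt}$ of the exponents that hold uniformly near $(a,b)$ satisfies
\[
N+2\le\frac{1-\alpha}{\gamma_{\rm opt}}\le N+3n+3 .
\]
By (b) and (c), the best possible exponent in the theorem of \cite{BCT} tends to $0$ as $\kappa\to\infty$. So one cannot take $E(a,b)=\emptyset$ in Theorem~\ref{T1}. I do not decide the endpoint $\gamma=(1-\alpha)/4$, nor whether Theorem~\ref{T1} holds for $n\ge4$.

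\subsection*{Method and credit}
The reduction to a transport equation is from \cite{BU,BR}. Integrating such equations along characteristics goes back to Richter \cite{Ri}. The two main new steps are a tail estimate for the exit time of the characteristics when $N\le2$ (Lemma~\ref{exit}), and the proof that $N\le2$ for almost every placement in $\R^3$ (Proposition~\ref{ae}). Section~\ref{S6} localizes and iterates a weighted estimate of Alessandrini \cite{Al}. Lemma~\ref{three} is a three-annulus argument in the manner of Simon \cite{Si}, and Lemma~\ref{exp} is essentially in \cite{CF,Ha}. Lemma~\ref{sep} adapts the stratification of Han \cite{Ha} to families of solutions.

\section{Preliminaries}

A \emph{solution} means a solution of $Lu=0$. We use the Schauder and interior gradient estimates of \cite{GT} freely. By strong unique continuation \cite{Ar}, a nonzero solution on a connected open set has finite order at every point.

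\subsection{The fundamental solution}
By \cite[Theorem 2.2]{BCT}, $G$ is the kernel of $L^{-1}$, hence symmetric, and
\begin{equation}\label{Gb}
C^{-1}e^{-C|x-y|}\le |x-y|^{n-2}G(x,y)\le Ce^{-|x-y|/C},\qquad C=C(n,\lambda,\kappa).
\end{equation}
In particular $w$ is not constant, since it tends to $0$ at $\xi_1$ and to $\infty$ at $\xi_2$. We record four consequences.

\smallskip\noindent
(G1) Away from $y$, $G(\cdot,y)$ is bounded in $C^{2,s}_{\rm loc}$ for each $s<1$, uniformly in the medium. Schauder estimates for difference quotients in $y$ show that $\partial_{y^j}G(\cdot,y)$ is a solution, and that $\partial_x^\mu\partial_y^\nu G$ is continuous off the diagonal for $|\mu|\le2$, $|\nu|\le1$. The same holds with $x$ and $y$ exchanged.

\smallskip\noindent
(G2) If $u\in L^1(\R^n)$ and $Lu=\mu$ is a finite measure, then $u=\int G(\cdot,y)\,d\mu(y)$. To see this, test the equation with $L^{-1}f$, $f\in C_c^\infty$. This function has bounded continuous derivatives up to order two, so it is admissible after cutoff and mollification.

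\smallskip\noindent
(G3) $\D$ is compact for locally uniform convergence. In this topology $u_1,u_2$ depend continuously on $(a,b,\xi)$, in $C^2$ on compact sets away from the poles. Indeed, \eqref{Gb} and (G1) give subsequential limits in $L^1$ and $C^2_{\rm loc}$, and (G2) identifies them.

\smallskip\noindent
(G4) For $e\in\R^n\setminus\{0\}$ and $c\in\R$, the solution $y\mapsto e\cdot\nabla_xG(x,y)-cG(x,y)$ is not identically zero on $\R^n\setminus\{x\}$. Indeed, $|\nabla_xG|\le C|x-y|^{1-n}$ locally, so we may differentiate $\varphi(x)=\int G(x,y)L\varphi(y)\,dy$. Vanishing would give $e\cdot\nabla\varphi(x)=c\varphi(x)$ for all $\varphi\in C_c^\infty$, which is false.

\subsection{Local behaviour of solutions}
For a solution $u$ and a centre $x$, let
\[
H(r)=\Big(|B(x,r)|^{-1}\int_{B(x,r)}u^2\Big)^{1/2}.
\]

\begin{lemma}\label{three}
Let $\mu>0$ be a non-integer. There is $r_0=r_0(n,\lambda,\kappa,\mu)>0$ such that, for $r\le r_0$ and every solution in $B(x,2r)$,
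\[
H(2r)<2^\mu H(r)\quad\Longrightarrow\quad H(r)<2^\mu H(r/2).
\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $r\to0$, rescale them to $r=1$, and normalize $H(1)=1$. A subsequence converges locally uniformly in $B(0,2)$ to a harmonic function with $H(1)=1$, $H(2)\le2^\mu$ and $H(1/2)\le2^{-\mu}$. For a harmonic function, $H(r)^2=\sum_kc_kr^{2k}$ with $c_k\ge0$. Hence $\sum_kc_k(4^{k-\mu}+4^{\mu-k}-2)\le0$. All the brackets are positive, so all $c_k$ vanish, a contradiction.
\end{proof}

\begin{lemma}\label{exp}
Let $\mu>0$ be a non-integer and $k=\lceil\mu\rceil$. Let $u$ be a bounded solution in $B(x,R)$ with $u(x+y)=o(|y|^\mu)$. There is a unique homogeneous harmonic polynomial $P$ of degree $k$, possibly zero, with
\[
|u(x+y)-P(y)|\le C\|u\|_\infty|y|^{\mu+1},\qquad |P(y)|\le C\|u\|_\infty|y|^k\qquad(|y|<R).
\]
Here $C=C(n,\lambda,\kappa,\mu,R)$.
\end{lemma}

\begin{proof}
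Take $x=0$ and $\|u\|_\infty=1$. If $H(2r)<2^\mu H(r)$ for some $r\le\min(r_0,R/2)$, then Lemma~\ref{three} gives $H(2^{-j}r)\ge2^{-j\mu}H(r)>0$ for all $j$, contrary to the hypothesis. So the reverse inequality always holds, and $H(r)\le Cr^\mu$. Interior estimates and the equation give $|\Delta u|\le Cr^{\mu-1}$ in $B(0,r)$ for $r\le R/2$.

For $j\ge1$ let $s_j=2^{-j}R$, and let $h_j$ be harmonic in $B(0,s_j)$ with the boundary values of $u$. Then $|u-h_j|\le Cs_j^{\mu+1}$, so $|h_{j+1}-h_j|\le Cs_j^{\mu+1}$ in $B(0,s_{j+1})$. Let $T_j$ be the Taylor polynomial of degree $k$ of $h_j$. Since $k<\mu+1<k+1$, derivative estimates for $h_{j+1}-h_j$ show that $T_j$ converges to a harmonic polynomial $P$, and that in $B(0,s_j/2)$
\[
|T_j-P|\le Cs_j^{\mu+1},\qquad |h_j-T_j|\le Cs_j^{k+1}\sum_{i\le j}s_i^{\mu-k}\le Cs_j^{\mu+1}.
\]
Thus $|u-P|\le C|y|^{\mu+1}$, and the coefficients of $P$ are bounded. The hypothesis forces the terms of degree less than $k$ to vanish. Uniqueness holds because $k<\mu+1$.
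\end{proof}

If $\ord_xu\ge k\ge1$, the lemma applies with $\mu=k-\frac12$. Then $P=0$ if and only if $\ord_xu\ge k+1$; for the nontrivial direction, apply the lemma again with $\mu=k+\frac14$. Applying this to $u_2-w(x)u_1$ shows that
\begin{equation}\label{m}
N\le2\quad\Longleftrightarrow\quad \mathfrak m(a,b,\xi):=\min_{\Ob}\big(|\nabla w|+|D^2w|\big)>0 .
\end{equation}
By (G3), $\mathfrak m$ is continuous.

\begin{lemma}\label{sep}
Let $u_0$ be a bounded solution in a ball $B$ centred at $x_0$, with $2\le k=\ord_{x_0}u_0<\infty$. Write $\|\cdot\|$ for the norm of $L^\infty(B)$. There are $\delta>0$ and an orthogonal projection $\pi$ of rank at most $n-2$ such that
\begin{equation}\label{sepe}
|x-x'|\le2|\pi(x-x')|+\|u-u'\|^{2/3}
\end{equation}
whenever $x,x'\in B(x_0,\delta)$ and $u,u'$ are solutions in $B$ with $\|u-u_0\|<\delta$, $\|u'-u_0\|<\delta$, $\ord_xu\ge k$ and $\ord_{x'}u'\ge k$.
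\end{lemma}

\begin{proof}
Let $P\neq0$ be the leading polynomial of $u_0$, and let $\pi$ project onto $\{e:\partial_eP=0\}$. Its rank is at most $n-2$, because a harmonic polynomial of one variable is affine.

Suppose \eqref{sepe} fails along sequences $x_j,x_j'\to x_0$ and $u_j,u_j'\to u_0$. Put $r_j=|x_j'-x_j|>0$. Then $\|u_j-u_j'\|<r_j^{3/2}$. Along a subsequence $(x_j'-x_j)/r_j\to e$ with $|e|=1$ and $|\pi e|\le\frac12$, so $\partial_eP\ne0$. By the uniform bounds and the uniqueness in Lemma~\ref{exp}, the degree $k$ polynomials of $u_j$ at $x_j$ and of $u_j'$ at $x_j'$ converge to $P$. Therefore
\[
r_j^{-k}(u_j-u_j')(x_j+r_jy)\longrightarrow Q(y)=P(y)-P(y-e)
\]
locally uniformly in $\R^n$. The polynomial $Q$ has degree exactly $k-1$.

Let $\mu=k-\frac54$. Fix $M$ so large that $H(M)>2^\mu H(M/2)$ for $Q$ with centre $0$. For large $j$, the solution $u_j-u_j'$ with centre $x_j$ then satisfies $H(Mr_j)\ge2^\mu H(Mr_j/2)$ and $H(Mr_j)\ge cr_j^k$. Iterate the contrapositive of Lemma~\ref{three} up to a radius of order one. This gives $\|u_j-u_j'\|\ge cr_j^{k-\mu}=cr_j^{5/4}$, a contradiction.
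\end{proof}

\section{Generically $N\le2$}

\begin{proposition}\label{ae}
Let $n=3$ and $(a,b)\in\D$. For almost every $(\xi_1,\xi_2)\in\R^6$ there is no $x\notin\{\xi_1,\xi_2\}$ with $\nabla w(x)=0$ and $D^2w(x)=0$.
\end{proposition}

\begin{proof}
We first explain how Lemma~\ref{sep} is used. Let $Z$ be a subset of a Euclidean space. Suppose that to each $z\in Z$ we attach a point $x_z\in\R^3$ and a solution $U_z$ near $x_z$, with $2\le\ord_{x_z}U_z<\infty$. Suppose that near each $z_0\in Z$ the pair $(x_z,U_z)$ is continuous with values in $\R^3\times L^\infty(B)$, for some ball $B$ centred at $x_{z_0}$. Sort the points of $Z$ by the order, and apply Lemma~\ref{sep} and the Lindel\"of property. This covers $Z$ by countably many pieces, which can be taken as small as we please, on each of which
\begin{equation}\label{piece}
|x_z-x_{z'}|\le2|e\cdot(x_z-x_{z'})|+\|U_z-U_{z'}\|^{2/3}
\end{equation}
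for some unit vector $e$. It follows that
\begin{equation}\label{dim}
\text{if locally }\|U_z-U_{z'}\|\le C|x_z-x_{z'}|^{7/4},\text{ then }\dim_H\{x_z:z\in Z\}\le1 .
\end{equation}
Indeed $\frac74\cdot\frac23>1$, so on small pieces the last term of \eqref{piece} is absorbed, and $x_z$ is a Lipschitz function of $e\cdot x_z$.

Put $Y(x,y)=\nabla_x\log G(x,y)$ and $W(x,y)=D_yY(x,y)$. Call a triple of distinct points $(x,\xi_1,\xi_2)$ \emph{degenerate} if $\nabla w(x)=0$ and $D^2w(x)=0$. Equivalently,
\[
Y(x,\xi_1)=Y(x,\xi_2),\qquad D_xY(x,\xi_1)=D_xY(x,\xi_2).
\]
We split the degenerate triples into $\sigma$-compact classes. Their projections to $(\xi_1,\xi_2)$ are measurable, so Fubini's theorem applies to them.

\smallskip\noindent
\emph{Step 1: triples with $W(x,\xi_2)\ne0$ or $W(x,\xi_1)\ne0$.}
By symmetry it suffices to treat those with $\partial_{y^j}Y_i(x,\xi_2)\ne0$, for given $i,j$. Fix $\xi_1$ and all coordinates of $\xi_2$ except the $j$th, which we call $t$. Write $\xi_2(t)$ and $w_t$ accordingly. Let $Z$ be the set of $(x,t)$ giving such a triple, and let
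\[
F(x,t)=Y_i(x,\xi_2(t))-Y_i(x,\xi_1).
\]
Let $(x,t),(x',t')\in Z$ be close to a given point of $Z$. Near that point $|\partial_tF|\ge c$. We have $F(x',t')=0$, and $F(\cdot,t)\in C^{1,3/4}$ vanishes together with its gradient at $x$. Hence
\begin{equation}\label{tt}
c|t-t'|\le|F(x',t)-F(x',t')|=|F(x',t)|\le C|x-x'|^{7/4}.
\end{equation}
Attach to $(x,t)\in Z$ the point $x$ and the nonzero solution $U_{x,t}=G(\cdot,\xi_2(t))-w_t(x)G(\cdot,\xi_1)$. It has order at least $2$ at $x$. Since $\nabla w_t(x)=0$,
\[
|w_t(x)-w_{t'}(x')|\le C|x-x'|^2+C|t-t'|.
\]
Together with \eqref{tt}, this verifies the hypothesis of \eqref{dim}. So the points $x$ that occur in $Z$ form a set of dimension at most $1$. By \eqref{tt}, the values $t$ that occur form a set of dimension at most $4/7$, hence a null set.

\smallskip\noindent
\emph{Step 2: triples with $W(x,\xi_1)=W(x,\xi_2)=0$.}
Fix $\xi_1$ and let $\Gamma=\{x\ne\xi_1:W(x,\xi_1)=0\}$. The function $\vartheta=\partial_{y^1}G(\cdot,\xi_1)/G(\cdot,\xi_1)$ has zero gradient on $\Gamma$. For $x\in\Gamma$, the solution $\partial_{y^1}G(\cdot,\xi_1)-\vartheta(x)G(\cdot,\xi_1)$ thus has order at least $2$ at $x$. This order is finite by (G4). Locally on $\Gamma$ we have $|\vartheta(x)-\vartheta(x')|\le C|x-x'|^2$. So \eqref{dim} gives $\dim_H\Gamma\le1$.

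We now exchange the roles of the two variables of $G$. Let
\[
Z=\{(x,y):x\in\Gamma,\ y\ne x,\ Y(x,y)=Y(x,\xi_1),\ W(x,y)=0\}.
\]
Attach to $(x,y)\in Z$ the point $y$ and the solution
\[
U_x=\partial_{x^1}G(x,\cdot)-Y_1(x,\xi_1)G(x,\cdot)=G(x,\cdot)\big(Y_1(x,\cdot)-Y_1(x,\xi_1)\big).
\]
Its order at $y$ is at least $2$, and is finite by (G4). By (G1), $U_x$ is locally Lipschitz in $x$. So $Z$ is a countable union of bounded pieces on which
\[
|y-y'|\le2|e\cdot(y-y')|+C|x-x'|^{2/3}.
\]
Fix a piece. Since $\dim_H\Gamma<4/3$, we can cover $\Gamma$ by balls of radii $d_i\le1$ with $\sum d_i^{4/3}$ arbitrarily small. Consider the points $(x,y)$ of the piece with $x$ in the $i$th ball, and cut the range of $e\cdot y$ into intervals of length $d_i^{2/3}$. This covers the corresponding points $y$ by $Cd_i^{-2/3}$ sets of diameter at most $Cd_i^{2/3}$, whose total volume in $\R^3$ is at most $Cd_i^{4/3}$. So the points $y$ that occur in $Z$ form a null set. This set contains every $\xi_2$ of a triple of Step~2.
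\end{proof}

The next proposition is a standard transversality argument.

\begin{proposition}\label{dense}
Let $n\ge3$ and $\xi\in\Xi$. The media with $\mathfrak m>0$ are open and dense in $\D$ in the norm topology.
\end{proposition}

\begin{proof}
Openness follows from the continuity of $\mathfrak m$. The set $\D$ is convex and $(1,1)$ is strict, so it suffices to approximate a strict medium $(a,b)$.

Fix a ball $B$ whose closure misses $\Ob\cup\{\xi_1,\xi_2\}$. For $f_1,\dots,f_l\in C_c^\infty(B)$ and small $t\in\R^l$, replace $b$ by $b+f_t$, where $f_t=\sum t_if_i$. By (G2), the new solutions satisfy $u_j^t=u_j-\int G(\cdot,y)f_t(y)u_j^t(y)\,dy$. A Neumann series shows that $F(x,t)=\nabla\log w^t(x)$ is $C^1$ near $\Ob\times\{0\}$. If $F(x,0)=0$, then
\[
\partial_{t_i}F(x,0)=-\int f_i(y)\Big(\frac{u_2(y)}{u_2(x)}-\frac{u_1(y)}{u_1(x)}\Big)\big(\nabla_xG(x,y)-G(x,y)\nabla\log u_1(x)\big)\,dy .
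\]
As $f_i$ ranges over $C_c^\infty(B)$, these vectors span $\R^n$. Otherwise, by (G4), a product of two nonzero solutions would vanish on $B$, contradicting unique continuation.

By compactness we can choose finitely many $f_i$ so that $D_tF$ is onto at all zeros of $F$ in a neighbourhood of $\Ob\times\{0\}$. These zeros form a $C^1$ manifold of dimension $l$, possibly empty. By Sard's theorem for $C^1$ maps in equal dimensions, almost every small $t$ is a regular value of its projection to $\R^l$. For such $t$, $D_xF$ is invertible at every zero in $\Ob$, so $\mathfrak m>0$.
\end{proof}

\section{Reduction to a transport equation}

In this section constants depend only on $n,\Omega,\lambda,\kappa,p$ and a compact set $\mathcal K\subset\Xi$ containing $\xi$. Put
\[
\sigma=au_1^2,\qquad \phi=1/u_1,\qquad X=\sigma\nabla w,\qquad \rho=\tilde\sigma/\sigma-1 .
\]
On a fixed neighbourhood of $\Ob$, the functions $\sigma,\phi,v_1$ are bounded above and below by positive constants, $\sigma$ and $\rho$ are bounded in $C^{1,1}$, and $w$ and $\phi$ are bounded in $C^{2,1/2}$. Direct computation gives
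\begin{equation}\label{id}
L(u_1g)=-\phi\dv(\sigma\nabla g),\qquad \dv X=0,\qquad -\dv(\sigma\nabla\phi)=v_1 .
\end{equation}
Consequently
\begin{equation}\label{tr}
X\cdot\nabla\rho=f:=\dv\big(\tilde\sigma\nabla(w-\tilde w)\big).
\end{equation}
Let $\eps_1=\|v_1-\tilde v_1\|_{C(\Ob)}$. Since $\sigma=av_1^2/b^2$,
\begin{equation}\label{tau}
\tau:=\max_{\partial\Omega}|\rho|\le C(\beta+\eps_1).
\end{equation}
Let $\varphi_h\ge0$ be a standard mollifier supported in $B(0,h)$. Since $|w-\tilde w|\le C\eps$ in $\Omega$, two integrations by parts give
\begin{equation}\label{moll}
|f*\varphi_h(x)|\le C\eps h^{-2}\qquad\text{if }\overline B(x,h)\subset\Omega .
\end{equation}

\begin{lemma}\label{red}
For $s\in\{p,\infty\}$ we have $\|a-\tilde a\|_{L^s(\Omega)}+\|b-\tilde b\|_{L^\infty(\Omega)}\le C(\|\rho\|_{L^s(\Omega)}+\eps_1+\beta)$.
\end{lemma}

\begin{proof}
By \eqref{id}, $-\dv(\tilde\sigma\nabla(\phi-\tilde\phi))=v_1-\tilde v_1-\dv(\rho\sigma\nabla\phi)$. On $\partial\Omega$ we have $|\phi-\tilde\phi|\le C(\beta+\eps_1)$, since $\phi=b/v_1$. As $p>n$, the global maximum estimate \cite[Theorem 8.16]{GT}, which needs no boundary regularity, gives
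\[
\|\phi-\tilde\phi\|_{L^\infty(\Omega)}\le C(\|\rho\|_{L^p(\Omega)}+\eps_1+\beta).
\]
Now use $a=\sigma\phi^2$ and $b=v_1\phi$.
\end{proof}

Let $A=\max_{\Ob}|\rho|$, so that $A\le C$. In estimating $A$ we may assume $A>4\tau$, by \eqref{tau}. Changing the signs of $\rho$ and $f$ if necessary, we may also assume $A=\rho(x_*)$ with $x_*\in\Omega$. Let $K\ge1$ be the a priori bound for $|D^2\rho|$, and put $\Lambda=\sqrt{2KA}$.

\begin{lemma}\label{grad}
We have $|\nabla\rho|\le\Lambda$ on $\Omega\cap\{\rho>\tau\}$. If $x\in\Omega$ and $\rho(x)-\Lambda r>\tau$, then $\overline B(x,r)\subset\Omega$ and $\rho\ge\rho(x)-\Lambda r$ on this ball.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, $\rho(x)>\tau$ and $\nabla\rho(x)=ge$ with $|e|=1$, $g>0$. For $0\le s\le g/K$, as long as the segment stays in $\Ob$,
\[
\rho(x+se)\ge\rho(x)+gs-Ks^2/2>\tau .
\]
So the segment never meets $\partial\Omega$, and $s=g/K$ gives $g^2/(2K)\le A$. The second statement follows by continuity along rays from $x$.
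\end{proof}

\section{Exit times and the proofs of Theorems \ref{T1} and \ref{T2}(a)}

Assume $\mathfrak m\ge m_0>0$. Constants may now also depend on $m_0$ and $q$. Let $\Phi_t$ be the flow of $X$, which preserves volume. For $x\in\Omega$, let $T(x)\in(0,\infty]$ be the first time at which its orbit leaves $\Omega$.

\begin{lemma}\label{exit}
$|\{x\in\Omega:T(x)>t\}|\le Ce^{-c\sqrt t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $z\in\Ob$, let $S_z(s)$ be the set of points whose orbits stay in $B(z,2r)$ during $[0,s]$. We claim that, for a small fixed $r>0$,
\begin{equation}\label{loc}
|S_z(s)|\le Ce^{-cs}.
\end{equation}
We choose a small $\theta>0$ first and $r$ afterwards. If $|\nabla w(z)|\ge\theta$, the component of $X$ in the direction of $X(z)$ is bounded below on $B(z,2r)$. Then $S_z(s)$ is empty for $s\ge C$.

Suppose $|\nabla w(z)|<\theta\le m_0/2$. The symmetric matrix $Q=\sigma(z)D^2w(z)$ satisfies $|Q|\ge cm_0$, and $|\operatorname{tr}Q|=|\nabla\sigma\cdot\nabla w|(z)\le C\theta$. So for small $\theta$ its largest eigenvalue is at least $2ng$, where $g>0$ does not depend on $\theta$ or $z$. One of the $n$ intervals $(2ig,2(i+1)g)$, $0\le i<n$, contains no eigenvalue. Let $\nu\ge g$ be its midpoint. Split vectors as $y=y_++y_-$ according to the eigenvalues above and below $\nu$.

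For small $\theta$ and $r$ we have $\|DX-Q\|\le g$ on $B(z,2r)$. The difference $y(t)$ of two orbits in this ball then satisfies $|\dot y-Qy|\le g|y|$. Hence
\[
\frac{d}{dt}\big(|y_+|^2-|y_-|^2\big)\ge2(\nu+g)|y_+|^2-2(\nu-g)|y_-|^2-2g|y|^2=2\nu\big(|y_+|^2-|y_-|^2\big).
\]
If $y(0)$ is parallel to a fixed top eigenvector of $Q$, it follows that $|y(s)|\ge e^{\nu s}|y(0)|$. So every line in that direction meets $S_z(s)$ in a set of diameter at most $4re^{-gs}$. Fubini's theorem gives \eqref{loc}.

Now let $t\ge1$ and $T(x)>t$. Along the orbit, $\frac{d}{dt}w=\sigma|\nabla w|^2\ge c|X|^2$, and $w$ is bounded. By Cauchy--Schwarz the orbit has length at most $C_0\sqrt t$ on $[0,t]$. Divide $[0,t]$ into $J=\lceil C_0\sqrt t/r\rceil$ equal intervals. On one of them the length is at most $r$. Fix a finite cover of $\Ob$ by balls $B(z_i,r)$ with $z_i\in\Ob$. Then $\Phi_{jt/J}(x)\in S_{z_i}(t/J)$ for some $i$ and some $0\le j<J$. Since the flow preserves volume, $|\{T>t\}|\le CJe^{-ct/J}$, which proves the lemma.
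\end{proof}

\begin{proof}[Proof of \eqref{Lip}]
By Lemma~\ref{exit}, $T<\infty$ almost everywhere. Where it is finite, \eqref{tr} gives
\[
|\rho(x)|\le\tau+\int_0^{T(x)}|f(\Phi_tx)|\,dt .
\]
The inequalities of Minkowski and H\"older, with volume preservation, yield
\[
\|\rho\|_{L^p(\Omega)}\le C\tau+\|f\|_{L^q(\Omega)}\int_0^\infty|\{T>t\}|^{\frac1p-\frac1q}\,dt\le C\tau+C\|w-\tilde w\|_{W^{2,q}(\Omega)} .
\]
Now apply \eqref{tau} and Lemma~\ref{red}.
\end{proof}

\begin{proof}[Proof of \eqref{Half}]
Assume $A=\rho(x_*)>4\tau$, and let $r=A/(8\Lambda)=c\sqrt A$. By Lemma~\ref{grad}, $B(x_*,r)\subset\Omega$ and $\rho\ge7A/8$ there. Let $t=C_1\log^2(e+1/A)$, with $C_1\ge1$ so large that Lemma~\ref{exit} gives $|\{T>t\}|<|B(x_*,r)|$. Choose $x\in B(x_*,r)$ with $T(x)\le t$. Follow its orbit up to the first point $x'$ where $\rho=A/2$. This takes time at most $t$.

Let $h=\theta r/t$ with $0<\theta\le1$, and let $\rho_h=\rho*\varphi_h$. For $y$ on this arc, Lemma~\ref{grad} shows that $\overline B(y,h)\subset\Omega$ and that $|\nabla\rho|\le\Lambda$ on this ball. Hence $|\rho_h-\rho|(y)\le\Lambda h$. Also
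\[
X\cdot\nabla\rho_h(y)=f*\varphi_h(y)+\int\big(X(y)-X(y')\big)\cdot\nabla\rho(y')\,\varphi_h(y-y')\,dy' ,
\]
so $|X\cdot\nabla\rho_h(y)|\le C(\eps h^{-2}+\Lambda h)$ by \eqref{moll}. Integrating along the arc,
\[
\tfrac38A\le\rho(x)-\rho(x')\le2\Lambda h+Ct(\eps h^{-2}+\Lambda h)\le Ct\eps h^{-2}+C\theta A .
\]
Fix $\theta$ small enough to absorb the last term. Since $h^2=cA/t^2$, we obtain $A^2\le C\eps\log^6(e+1/A)$. Either $A\le\eps$, or $\log(e+1/A)\le\log(e+1/\eps)$. As $\eps\le C$, in both cases $A\le C\eps^{1/2}\log^3(e+1/\eps)$. Lemma~\ref{red} completes the proof.
\end{proof}

Theorem~\ref{T2}(a) now follows from \eqref{m} and Proposition~\ref{dense}.

\begin{proof}[Proof of Theorem \ref{T1}]
The set $\{\xi\in\Xi:\mathfrak m(a,b,\xi)>0\}$ is open, and it has full measure by Proposition~\ref{ae}. With \eqref{interp}, this proves the first part.

For the uniform statement it suffices to find $m_0>0$ such that $|\{\xi\in\mathcal K:\mathfrak m(a,b,\xi)<m_0\}|<\delta$ for every medium. If there is none, there are media $(a_j,b_j)$ for which $\mathfrak m<1/j$ on a subset of $\mathcal K$ of measure at least $\delta$. By (G3) we may assume that they converge locally uniformly to some $(a,b)\in\D$, and then $\mathfrak m(a_j,b_j,\cdot)\to\mathfrak m(a,b,\cdot)$ uniformly on $\mathcal K$. Thus $\{\xi\in\mathcal K:\mathfrak m(a,b,\xi)\le s\}$ has measure at least $\delta$ for every $s>0$. Letting $s\to0$ contradicts Proposition~\ref{ae}.
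\end{proof}

\section{Proof of Theorem \ref{T2}(b)}\label{S6}

Let $x\in\Ob$, $u=u_2-w(x)u_1$ and $k=\ord_xu\in[1,\infty)$. By Lemma~\ref{exp}, $H(2r)/H(r)\to2^k$ as $r\to0$. So $H(2r)<2^{k+1/4}H(r)$ for some small $r$ admissible in Lemma~\ref{three}. By (G3), this inequality and a positive lower bound for $H(r)$ persist for nearby points and media. For all of these, Lemma~\ref{three} gives $H(s)\ge cs^{k+1/4}$ for $s\le r$. In particular the order is upper semicontinuous in $(x,a,b)$. Compactness now shows that $N$ and $N^*$ are finite, and that
\begin{equation}\label{low}
\sup_{B(x,h)}|\nabla w|\ge ch^{N-3/4}\qquad(x\in\Ob,\ 0<h\le h_1)
\end{equation}
with $c$ and $h_1\le1$ uniform in a neighbourhood of $(a,b)$. With $N^*$ in place of $N$, they are uniform on $\D$. It remains to deduce \eqref{Gen} from \eqref{low}.

Assume $A=\rho(x_*)>4\tau$. Put $J=32N$ and $d=A/(4J)$. For $0\le j\le J+1$ define
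\[
t_j=A/2+jd,\qquad \Omega_j=\{x\in\Omega:\rho(x)>t_j\},\qquad M_j=\sup_{\Omega_j}|\nabla w| .
\]
Let $h=\min(h_0,d/\Lambda)$, where $h_0\le h_1$ is a small constant chosen below. Until then, constants do not depend on $h_0$. Note that $h\le\sqrt A$. By Lemma~\ref{grad},
\begin{equation}\label{nest}
x\in\Omega_{j+1}\quad\Longrightarrow\quad\overline B(x,h)\subset\Omega_j .
\end{equation}
Since $x_*\in\Omega_{J+1}$, \eqref{low} gives $M_j\ge ch^{N-3/4}$ for $j\le J$.

Fix $j\le J-4$. By \eqref{nest} and the scaled Schauder estimate, $|D^2w|\le CM_j/h$ on $\Omega_{j+1}$. So the Lipschitz function $f=X\cdot\nabla\rho$ satisfies $|\nabla f|\le CM_j\sqrt A/h$ almost everywhere there. With \eqref{moll} we get, for $0<\ell\le h$,
\begin{equation}\label{fb}
\sup_{\Omega_{j+2}}|f|\le C\big(\eps\ell^{-2}+\ell M_j\sqrt A/h\big).
\end{equation}

Let $x\in\Omega_{j+4}$ and $B=B(x,h)\subset\Omega_{j+3}$. On $\Omega$ define
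\[
\eta=(\rho-t_{j+2})_+,\qquad \psi=\min\big\{(w-\inf\nolimits_Bw)_+,\ \operatorname{osc}_Bw\big\}.
\]
Then $\eta$ has compact support in $\Omega$, and $\eta\ge d$ on $B$. Also $0\le\psi\le2hM_j$ and $X\cdot\nabla\psi\ge0$, with $X\cdot\nabla\psi=\sigma|\nabla w|^2$ on $B$. Since $\dv X=0$,
\[
d\int_B\sigma|\nabla w|^2\le\int_\Omega\eta\,X\cdot\nabla\psi=-\int_{\Omega_{j+2}}\psi f\le ChM_j\sup_{\Omega_{j+2}}|f| .
\]
By the interior gradient estimate and Poincar\'e's inequality, the left side is at least $cdh^n|\nabla w(x)|^2$. Take the supremum over $x$, and use \eqref{fb} and $A\ge h^2$:
\[
M_{j+4}^2\le Ch^{-n-1}M_j\big(\eps\ell^{-2}+\ell M_j\big).
\]
With $\ell=h^{n+5/4}$ this becomes
\[
M_{j+4}^2\le CM_j\big(\eps h^{-3n-7/2}+h^{1/4}M_j\big).
\]

Suppose that $\eps\le h^{N+3n+3}$. Then $\eps h^{-3n-7/2}\le h^{N-1/2}\le Ch^{1/4}M_j$, so $M_{j+4}\le Ch^{1/8}M_j$. After $8N$ steps we get $ch^{N-3/4}\le M_J\le Ch^N$. This is impossible if $h_0$ is small enough, and we fix such an $h_0$.

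Therefore $\eps>h^{N+3n+3}$. Since $A\le C$ and $d/\Lambda=c\sqrt A$, we have $\sqrt A\le Ch$, and so $A\le C\eps^{2/(N+3n+3)}$. Lemma~\ref{red} gives \eqref{Gen}, and \eqref{interp} gives \eqref{H}. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{Media with nearly equal data}
Fix a strict medium and a ball $B=B(x_0,4R)\Subset\Omega$. Fix $\chi\in C_c^\infty(B(x_0,3R))$ with $\chi=1$ on $B(x_0,2R)$, and put $S=B\setminus\overline B(x_0,3R/2)$. In this section $\rho$ is a function that we prescribe, with
\[
\rho\in C_c^2(B(x_0,R/2)),\qquad \|\rho\|_{C^2}\le\theta ,
\]
where $\theta$ is small. Let $\sigma_\rho=(1+\rho)\sigma$, and let $\zeta=\zeta_\rho$ solve
\[
-\dv(\sigma_\rho\nabla\zeta)=\dv(\rho\sigma\nabla\phi)\ \text{ in }B,\qquad\zeta=0\ \text{ on }\partial B .
\]
The right side equals $\sigma\nabla\rho\cdot\nabla\phi-\rho v_1$, whose Lipschitz norm is at most $C\theta$. The Schauder estimate and \cite[Theorem 8.16]{GT} give $\|\zeta\|_{C^{2,1/2}(\overline B)}\le C\theta$ and $\|\zeta\|_\infty\le C\|\rho\|_{L^{2n}}$. In $B$ define $\phi_\rho=\phi+\chi\zeta$ and
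\[
V_\rho=-\dv(\sigma_\rho\nabla\phi_\rho)=v_1-2\sigma\nabla\chi\cdot\nabla\zeta-\zeta\dv(\sigma\nabla\chi),\qquad
a_\rho=\sigma_\rho\phi_\rho^2,\qquad b_\rho=V_\rho\phi_\rho .
\]
Outside $B$ extend these four functions by $\phi,v_1,a,b$. Then $\|a_\rho-a\|_{C^{1,1}}+\|b_\rho-b\|_{C^{0,1}}\le C\theta$. So for small $\theta$ the pair $(a_\rho,b_\rho)$ is a medium in any prescribed neighbourhood of $(a,b)$, and it equals $(a,b)$ near $\partial\Omega$. Moreover
\begin{equation}\label{arho}
a_\rho=a+a\rho+O(\|\rho\|_{L^{2n}}).
\end{equation}

Let $L_\rho$ be the operator of this medium. By construction $L_\rho(1/\phi_\rho)=\delta_{\xi_1}$. By the first identity in \eqref{id}, $L_\rho(w/\phi_\rho)=\delta_{\xi_2}-\phi_\rho X\cdot\nabla\rho$. By (G2) and \eqref{Gb}, the data of the new medium are therefore
\[
v_{1,\rho}=V_\rho,\qquad v_{2,\rho}=V_\rho w+O(I(\rho)),\qquad I(\rho)=\sup_x\int\frac{|X\cdot\nabla\rho|(y)}{|x-y|^{n-2}}\,dy .
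\]
We have $\dv(\sigma\nabla\zeta_\rho)=0$ in $S$, which contains the support of $\nabla\chi$. So, by the interior gradient estimate, the data of two such media differ by
\begin{equation}\label{data}
\eps\le C\big(\|\zeta_\rho-\zeta_{\rho'}\|_{L^\infty(S)}+I(\rho)+I(\rho')\big).
\end{equation}

Finally, let $g(x,y)\le C|x-y|^{2-n}$ be the Dirichlet Green function of $-\dv(\sigma\nabla\,\cdot)$ in $B$. Then
\begin{equation}\label{rep}
\zeta_\rho(x)=\int g(x,y)F_\rho(y)\,dy,\qquad F_\rho=\dv\big(\rho\sigma\nabla(\phi+\zeta_\rho)\big),\qquad|F_\rho|\le C .
\end{equation}
One integration by parts gives $\|\zeta_\rho\|_{L^\infty(S)}\le C\|\rho\|_{L^1}$.

\subsection{Proof of (a)}
By unique continuation there is $x_0\in\Omega$ with $X(x_0)\ne0$. Choose orthonormal coordinates $(x',x_n)$ with $x_0=0$ and $X(0)$ along the last axis. Near $0$ the orbit through $0$ is a $C^2$ graph $x'=\omega(x_n)$. The Lipschitz function $X\cdot\nabla(x'-\omega(x_n))$ vanishes on this graph, so it is $O(|x'-\omega(x_n)|)$. For small $h$ let
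\[
\rho=\theta'h^2\chi_1(x_n)\,\chi_2\big((x'-\omega(x_n))/h\big).
\]
Here $\chi_1,\chi_2$ are fixed smooth bumps with small supports, $\chi_i(0)=1$, and $\theta'>0$ is a constant so small that $\|\rho\|_{C^2}\le\theta$.

Then $|X\cdot\nabla\rho|\le Ch^2$. The support of $\rho$ meets any ball of radius $s$ in a set of volume at most $C\min(s^n,sh^{n-1})$. Summing over dyadic $s$ gives $I(\rho)\le Ch^4\log(1/h)$. Also $\|\rho\|_{L^1}\le Ch^{n+1}\le Ch^4$. By \eqref{data} with $\rho'=0$, the media $(a,b)$ and $(a_\rho,b_\rho)$ satisfy
\[
\eps\le Ch^4\log(1/h).
\]
On the other hand, $a_\rho-a=a\rho+o(h^2)$ by \eqref{arho}. So $a_\rho-a$ is at least $ch^2$ at $0$, and is $o(h^2)$ at $\pm he_1$. Taking the second difference at these three points gives
\[
\|a_\rho-a\|_{L^\infty(\Omega)}\ge ch^2,\qquad\|a_\rho-a\|_{C^{1,\alpha}(\Ob)}\ge ch^{1-\alpha}.
\]
Letting $h\to0$ proves (a).

\subsection{Proof of (b)}
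Let $\mathcal V$ be the Banach space of bounded solutions of $\dv(\sigma\nabla\psi)=0$ in $B(x_0,R)$. Let $\mathcal V_j$ be the subspace of those with order at least $j$ at $x_0$. For $\psi\in\mathcal V$ we have $L(u_1\psi)=0$. By Lemma~\ref{exp}, or by evaluation at $x_0$ when $j=0$, $\mathcal V_{j+1}$ is the kernel of a bounded linear map from $\mathcal V_j$ to a finite-dimensional space. So $\mathcal V_{k+2}$ is closed and of finite codimension. Let $\psi_1,\dots,\psi_l$ span a complement. The associated projection is bounded. By Lemma~\ref{exp} again, every $\psi\in\mathcal V$ differs on $B(x_0,h)$ from a linear combination of the $\psi_i$ by at most $C\|\psi\|_\infty h^{k+2}$.

Choose smooth bumps $\chi_0,\dots,\chi_l$, supported in disjoint balls inside $B(0,1)$ and equal to $1$ at the centres of these balls. For $t$ in the unit sphere $\mathbb S^l\subset\R^{l+1}$, let
\[
\rho_t=\theta'h^2\sum_{i=0}^lt_i\chi_i\big((x-x_0)/h\big),
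\]
with $\theta'>0$ fixed and small. The map $t\mapsto(\int\psi_iF_{\rho_t})_{1\le i\le l}$ is continuous from $\mathbb S^l$ to $\R^l$. By the Borsuk--Ulam theorem it takes the same value at some pair $\pm t$, which depends on $h$.

For $x\in S$ the functions $g(x,\cdot)$ are uniformly bounded in $\mathcal V$, and $F_{\rho_{\pm t}}$ is supported in $B(x_0,h)$. So \eqref{rep} gives $\|\zeta_{\rho_t}-\zeta_{\rho_{-t}}\|_{L^\infty(S)}\le Ch^{k+2}$. By hypothesis and the gradient estimate, $|X|\le Ch^{k-1}$ on $B(x_0,h)$. Hence $I(\rho_{\pm t})\le Ch^{k+2}$. By \eqref{data}, the two media satisfy $\eps\le Ch^{k+2}$.

By \eqref{arho}, $a_{\rho_t}-a_{\rho_{-t}}=2a\rho_t+o(h^2)$. Some $|t_i|$ is at least $(l+1)^{-1/2}$. A second difference across the corresponding bump gives $\|a_{\rho_t}-a_{\rho_{-t}}\|_{C^{1,\alpha}(\Ob)}\ge ch^{1-\alpha}$. Letting $h\to0$ proves (b).

\subsection{Proof of (c)}
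Let $G_0$ be the radial fundamental solution of $1-\Delta$. We construct $b$ and a function $u\in L^1(\R^n)$ with
\begin{equation}\label{goal}
(-\Delta+b)u=c_2\delta_{\xi_2}-c_1\delta_{\xi_1},\qquad c_1,c_2>0,\qquad\ord_{x_0}u\ge k .
\end{equation}
By (G2) we then have $u=c_2u_1(w-c_1/c_2)$, which proves (c).

\smallskip\noindent
\emph{Step 1: sources on two curves.}
For $y\ne x_0$, let $\mathcal J(y)$ be the $(k-1)$-jet of $G_0(\cdot-y)$ at $x_0$. Choose points $p_i\notin\{x_0,\xi_1,\xi_2\}$ such that the $\mathcal J(p_i)$ form a basis of the span of all these jets. Put $\mathcal J_*=\sum_i\mathcal J(p_i)$. For $p_i'\ne p_i$ close to $p_i$, the $\mathcal J(p_i')$ also form a basis, in which $\mathcal J_*$ has positive coordinates.

Since $n\ge3$, there are disjoint polygonal paths $\Gamma_1,\Gamma_2$ that avoid $x_0$, with $\Gamma_1$ through $\xi_1$ and all $p_i$, and $\Gamma_2$ through $\xi_2$ and all $p_i'$. Take a small positive multiple of arc length on $\Gamma_j$ and add suitable positive masses at the chosen points. This gives positive measures $\mu_j$ on $\Gamma_j$ with $\int\mathcal J\,d\mu_j=\mathcal J_*$. Thus $G_0*(\mu_2-\mu_1)$ has order at least $k$ at $x_0$.

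\smallskip\noindent
\emph{Step 2: smoothing.}
Let $\mathcal I$ be the entire radial solution of $\Delta\mathcal I=\mathcal I$ with $\mathcal I(0)=1$. The mean of $G_0(x-\cdot)$ over $\partial B(0,s)$ is $G_0(\max(|x|,s))\,\mathcal I(\min(|x|,s))$. Let $\eta_r\ge0$ be smooth, radial and positive exactly on $B(0,r)$, with $\int\eta_r\mathcal I=1$. Since $G_0$ decreases and $\mathcal I$ increases, $G_0*\eta_r\le G_0$, with equality outside $B(0,r)$.

Put $f_j=\eta_r*\mu_j$ and $u^0=G_0*(f_2-f_1)$. Let $D_j$ be the open $2r$-neighbourhood of $\Gamma_j$. It is connected, and $f_j\in C_c^\infty(D_j)$. Because $n\ge3$ and $\mu_j$ dominates a multiple of arc length, $G_0*f_j\ge c\log(1/r)$ on $D_j$, while the other potential stays bounded there. Fix $r$ so small that $\overline D_1$, $\overline D_2$ and $\{x_0\}$ are disjoint, $u^0\le-1$ on $D_1$, and $u^0\ge1$ on $D_2$. Near $x_0$ we have $u^0=G_0*(\mu_2-\mu_1)$.

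\smallskip\noindent
\emph{Step 3: concentrating the sources.}
Consider the convex cone of integrable functions $\Psi\ge0$, compactly supported in $D_j$, such that
\[
(1-\Delta)\Psi=c\,\delta_{\xi_j}-F,\qquad c>0,\quad0\le F\in C_c^\infty(D_j).
\]
It contains $(G_0-G_0*\eta_r)(\cdot-\xi_j)$, for which $F(\xi_j)>0$.

Suppose $F(y)>0$ and $B(y,s)\Subset D_j$. Choose $0<s'<s$ with $F>0$ on $\overline B(y,s')$. Let $\varpi(x)=\exp(-M/(s^2-|x-y|^2))$ in $B(y,s)$, extended by zero. For large $M$ we have $(\Delta-1)\varpi>0$ where $s'\le|x-y|<s$. Adding a small positive multiple of $\varpi$ to $\Psi$ therefore gives an element of the cone with $F>0$ on all of $B(y,s)$.

By connectedness, every point of $D_j$ has $F>0$ for some element of the cone. Taking a finite sum and a large multiple, we find an element $\Psi_j$, with data $c_j$ and $F_j$, such that $F_j\ge f_j$. Define
\[
u=u^0+\Psi_2-\Psi_1,\qquad b=1+\frac{F_j-f_j}{|u|}\ \text{ in }D_j,\qquad b=1\ \text{ elsewhere}.
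\]
Then $u\le-1$ in $D_1$ and $u\ge1$ in $D_2$, so $b\ge1$ and \eqref{goal} holds. The function $b$ is smooth away from the poles. Near $\xi_j$, $|u|$ is $c_jG_0(\cdot-\xi_j)$ plus a smooth function, so $|\nabla(1/|u|)|\le C|x-\xi_j|^{n-3}$. Hence $b$ is Lipschitz. \qed

\end{document}
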